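\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Copt}{\mathcal C^*}
\newcommand{\K}{\mathcal K}
\newcommand{\Table}{\mathrm{Table}}

\title{Simple Fencing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-cluster fencing problem, $n$ points in the plane must be enclosed by at most $k$ closed curves of minimum total length. Arkin, Khuller, and Mitchell conjectured that this is NP-hard when $k$ is part of the input. Abrahamsen et al.\ (STOC 2018) showed that it can be done in $O(n^{27})$ time.

We give a short proof of their theorem. Our dynamic program stores no curves. It adds points to clusters one at a time, remembers at most $20$ of them, and charges each new point the perimeter it adds to the remembered part of its cluster. By Cauchy's formula, these charges never underestimate the cost. A separator argument shows that they can be made exact for an optimal solution. The running time is $O(n^{25}k^2)$, and the points need not be in general position.
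\end{abstract}

\section{Introduction}

Given a set $S$ of $n$ points in the plane and an integer $k$ with $1\le k\le n$, the \emph{$k$-cluster fencing problem} asks for at most $k$ closed curves of minimum total length such that every point is enclosed by one of them. The shortest curve around a set is the boundary of its convex hull. The task is therefore to partition $S$ into at most $k$ clusters so that the sum of the perimeters of their hulls is as small as possible.

Capoyleas, Rote, and Woeginger~\cite{CRW} gave a polynomial time algorithm for each fixed $k$, and Arkin, Khuller, and Mitchell~\cite{AKM} conjectured that the problem becomes NP-hard when $k$ is part of the input. The question stayed open for 25 years, until Abrahamsen, Adamaszek, Bringmann, Cohen-Addad, Mehr, Rotenberg, Roytman, and Thorup~\cite{FF} found an algorithm running in $O(n^{27})$ time. To our knowledge, theirs is the only previous proof that the problem can be solved in polynomial time.

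\subsection{Our Results}

We give a simpler proof, with running time $O(n^{25}k^2)$ (Theorem~\ref{thm:main}). This bound is never worse than $O(n^{27})$ and is better when $k=o(n)$. The only outside results we use are Cauchy's perimeter formula and Carath\'eodory's theorem. As in the run-time analysis of~\cite{FF}, sums of Euclidean distances are stored as real numbers and compared in constant time.

The paper~\cite{FF} also gives, by different methods, a near-linear time algorithm for the variant that has an opening cost per curve and no bound $k$. We do not reprove that result.

\subsection{Our Techniques}

Like~\cite{FF}, we cut the plane recursively into boxes, using segments that meet little of an optimal solution. In~\cite{FF}, a subproblem consists of a box and the fence edges crossing its boundary. This leads to two difficulties, which take up most of that proof.

\paragraph{Choosing the cuts.}
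The boxes of~\cite{FF} must come from a family of polynomial size. They are drawn on a grid with $19999$ extra lines between consecutive input coordinates, and a long case analysis shows that a suitable cut can always be found on this grid. Our subproblems record only which input points a box contains. There are $O(n^4)$ such sets wherever the cuts are made, so the boxes appear only in the analysis, and one averaging argument finds the cuts.

\paragraph{Gluing the solutions.}
Pieces of fence from two boxes must fit together into convex curves that enclose the right points, and the curves must be counted. In~\cite{FF}, this is done with coverings, signatures, and cut numbers. We build the clusters point by point instead, and keep a constant number of \emph{marked} points. Adding a point to a set raises its perimeter by no more than adding it to a nonempty subset does. Hence, pricing a new point against the marked part of its cluster is always safe, and there is nothing to glue. The price is exact if the marked points span the part of the cluster's hull that lies on the boundary of the current box. Four points per side of the box suffice for this.

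\subsection{Related Work}

For $k=2$, Mitchell and Wynters~\cite{MW} gave a polynomial time algorithm, and Abrahamsen et al.~\cite{ABBMM} gave one running in $O(n\log^2 n)$ time. For the sum of radii, with centers at input points, Gibson et al.~\cite{GKKPV} obtained a polynomial time algorithm by dynamic programming over rectangles with sparse separators. Both~\cite{FF} and the present paper follow that outline. Finding a cheap cut by averaging is also familiar from the approximation schemes of Arora~\cite{Arora} and Mitchell~\cite{Mitchell}.

Lemmas~\ref{lem:density} and~\ref{lem:separator} below are variants of the cost bound and the averaging lemma in~\cite[Section~3]{FF}. The diminishing returns of the perimeter, which is the inequality in Lemma~\ref{lem:marginal}, is known. It underlies the merging arguments of~\cite[Section~2]{FF} and is used explicitly by Mao~\cite{Mao} for fencing polygons. Our moves are modeled on the introduce, forget, and join steps of dynamic programming over tree decompositions~\cite[Chapter~7]{Cygan}. What we contribute is the dynamic program over marked points and its analysis.

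\section{The $k$-Cluster Fencing Problem}

\subsection{Preliminaries}

For a compact set $A\subset\mathbb R^2$, let $H(A)$ be its convex hull and $h(A)$ the perimeter of $H(A)$. The perimeter of a segment is twice its length, and that of a point or the empty set is zero. A \emph{$k$-clustering} is a partition $\mathcal C$ of $S$ into at most $k$ clusters, and its \emph{cost} is $\sum_{C\in\mathcal C}h(C)$.

Cauchy's formula~\cite{Santalo} states that every nonempty compact set $A$ satisfies
\[
h(A)=\int_0^{2\pi}\max_{a\in A}\,\langle a,u_\theta\rangle\,d\theta,
\qquad\text{where } u_\theta=(\cos\theta,\sin\theta).
\]
In particular, $h$ is monotone under inclusion. We write
\[
h(X\mid K)=h(K\cup X)-h(K)\ge 0
\]
for the increase in perimeter when $X$ is added to $K$, and abbreviate $h(\{p\}\mid K)$ to $h(p\mid K)$.

\begin{lemma}\label{lem:marginal}
Let $X,K,A$ be compact sets with $K\ne\emptyset$. Then $h(X\mid K\cup A)\le h(X\mid K)$. Equality holds if every segment from a point of $X$ to a point of $A$ meets $H(K)$.
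\end{lemma}

\begin{proof}
Fix $\theta$, and let $\xi,\kappa,\alpha$ be the maxima of $\langle\cdot,u_\theta\rangle$ over $X,K,A$, with $-\infty$ for an empty set. By Cauchy's formula, the two sides are the integrals of
\[
\max\{0,\ \xi-\max\{\kappa,\alpha\}\}\qquad\text{and}\qquad\max\{0,\ \xi-\kappa\}.
\]
The first expression is at most the second, and they differ only if both $\xi>\kappa$ and $\alpha>\kappa$. In that case, the segment joining points that attain $\xi$ and $\alpha$ misses $H(K)$.
\end{proof}

\paragraph{Boxes.}
Fix an optimal $k$-clustering $\Copt$. The \emph{optimal hulls} are the sets $H(C)$ with $C\in\Copt$, and an \emph{edge} is an edge of an optimal hull. A hull that is a segment has one edge, and a point has none. For $X\subset\mathbb R^2$, let $V(X)\subseteq S$ be the set of endpoints of the edges that meet $X$.

A \emph{box} is a closed axis-parallel rectangle with nonempty interior such that the four lines through its sides avoid $S$. A \emph{separator} of a box is a segment that splits it into two boxes. A segment is \emph{good} if it meets at most one optimal hull, and a box is \emph{good} if its four sides are. Note that a good separator splits a good box into two good boxes.

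\begin{observation}\label{obs:chord}
Let $s$ be a side or a separator of a box, and suppose that an optimal hull $H(C)$ meets $s$. Each end of the (possibly degenerate) segment $H(C)\cap s$ lies on an edge of $H(C)$ or is an end of $s$ interior to $H(C)$. The number of edges of $H(C)$ meeting $s$, plus the number of ends of $s$ interior to $H(C)$, is at most two.
\end{observation}

\begin{proof}
The line through $s$ avoids $S$. So either $H(C)$ is a single edge crossing $s$, or the line meets $H(C)$ in a chord whose two ends lie on one edge each and whose other points are interior. In each of the two directions along the line, either $s$ reaches the end of this chord or it stops earlier at an interior point.
\end{proof}

\subsection{Structural Properties}

We first show that every box has a good separator that is not too close to its sides.

\begin{lemma}\label{lem:density}
Every box $B$ satisfies $\sum_{C\in\Copt}h(H(C)\cap B)\le h(B)$.
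\end{lemma}

\begin{proof}
Let $C_1,\dots,C_m$ be the clusters of $\Copt$ whose hulls meet $B$, and let $Z_i=H(C_i)\cap B$. Add these hulls to $B$ one at a time. Since $\emptyset\ne Z_i\subseteq B$, Lemma~\ref{lem:marginal} shows that adding $H(C_i)$ raises the perimeter by at most $h(H(C_i)\mid Z_i)=h(C_i)-h(Z_i)$. Merging $C_1,\dots,C_m$ cannot improve $\Copt$, so
\[
\sum_i h(C_i)\le h(C_1\cup\dots\cup C_m)\le h(B)+\sum_i\bigl(h(C_i)-h(Z_i)\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:separator}
Every box $B$ has a good separator that splits it into two boxes, each of perimeter at most $\frac{15}{16}h(B)$.
\end{lemma}

\begin{proof}
Let $\rho=h(B)/2$ be the width plus the height of $B$. Measure a set of axis-parallel lines by the length of the set of $x$-coordinates of its vertical lines plus that of the set of $y$-coordinates of its horizontal lines. The lines meeting a convex polygon $Z$ then have measure equal to the width plus the height of $Z$. This is at most $h(Z)/\sqrt2$, as we see by summing $|\Delta x|+|\Delta y|\le\sqrt2\sqrt{\Delta x^2+\Delta y^2}$ around the boundary of $Z$.

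By Lemma~\ref{lem:density}, these measures sum to at most $\sqrt2\rho$ over the polygons $H(C)\cap B$ with $C\in\Copt$. Thus, the lines meeting two or more of the polygons have measure at most $\rho/\sqrt2<3\rho/4$. On the other hand, the lines that cross $B$ at distance at least $\rho/16$ from both sides parallel to them have measure at least $3\rho/4$. One of the latter lines therefore avoids the finite set $S$ and meets at most one of the polygons. Its intersection with $B$ is the required separator.
\end{proof}

Next, we describe the points that have to be remembered while working inside a box.

\begin{definition}
A set $U\subseteq S$ \emph{guards} a box $B$ if
\begin{enumerate}
\item[(i)] $H(C)\cap\partial B\subseteq H(U\cap C)$ for every $C\in\Copt$, and
\item[(ii)] $U\cap B\subseteq V(\partial B)\subseteq U$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:guard}
Let $U$ guard a good box $B$, let a good separator $s$ split $B$ into $B_1$ and $B_2$, and let $U'=U\cup V(s)$. Then:
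\begin{enumerate}
\item[(a)] $U'\setminus U$ consists of at most four points, all in $B$.
\item[(b)] For $i=1,2$, some set $U_i\subseteq U'$ of at most $16$ points guards $B_i$, and $U'\setminus U_i$ lies outside $B_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At most two edges meet $s$, by Observation~\ref{obs:chord}. If one of them has an endpoint outside $B$, then it meets $\partial B$, so both of its endpoints are already in $U$.

(b) We first check that $U'$ guards $B_i$, using $\partial B_i\subseteq\partial B\cup s$. Each end of a segment $H(C)\cap s$ lies on an edge of $H(C)$ or on $\partial B$, and in both cases it belongs to $H(U'\cap C)$. This gives (i). For (ii), we have $V(\partial B_i)\subseteq V(\partial B)\cup V(s)\subseteq U'$. Moreover, each point of $U'\cap B_i$ is an endpoint of an edge meeting $\partial B\cup s$. The set $\partial B\cup s$ avoids the interior of $B_i$, so that edge meets $\partial B_i$.

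Now let $U_i$ consist of $V(\partial B_i)$ and, for each corner of $B_i$ that is interior to an optimal hull $H(C)$, at most three points of $U'\cap C$ whose hull contains that corner. Such points exist by (i) and Carath\'eodory's theorem. Observation~\ref{obs:chord}, applied to each side of $B_i$, shows that $U_i$ satisfies (i). Since $U'\cap B_i\subseteq V(\partial B_i)\subseteq U_i\subseteq U'$, it also satisfies (ii), and $U'\setminus U_i$ lies outside $B_i$.

Finally, suppose that $e$ edges meet $\partial B_i$ and that $c$ corners of $B_i$ are interior to optimal hulls. The four sides are good and each corner belongs to two of them, so Observation~\ref{obs:chord} gives $e+2c\le8$. Hence $|U_i|\le 2e+3c\le16$.
\end{proof}

\subsection{Subproblems}

A \emph{range} is a nonempty set of the form $S\cap B$, where $B$ is a box. A \emph{subproblem} is a triple $\langle P,\K,j\rangle$, where
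\begin{itemize}
\item $P$ is a range,
\item $\K$ is a family of disjoint nonempty subsets of $S$, called \emph{groups}, whose union $M$ has at most $20$ points, and
\item $j\in\{0,\dots,k\}$ is the \emph{budget}.
\end{itemize}
The points of $M$ are \emph{marked}. Informally, each group is the remembered part of a cluster under construction. The unmarked points of $P$ still have to be placed in clusters, and $j$ new clusters may be opened for them. The subproblem is \emph{final} if $P\subseteq M$. We start from $I_0=\langle S,\emptyset,k\rangle$.

There are four kinds of \emph{moves}. Each is allowed whenever its results are subproblems.
\begin{description}
\item[Open.] Choose $p\in P\setminus M$, create the group $\{p\}$, and decrease $j$ by one.
\item[Add.] Choose $p\in P\setminus M$ and $K\in\K$, and replace $K$ by $K\cup\{p\}$.
\item[Forget.] Choose $p\in M\setminus P$ and remove it from its group, discarding the group if it becomes empty.
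\item[Split.] Divide $P$ into nonempty sets $P_1,P_2$ by an axis-parallel line avoiding $S$, and write $j=j_1+j_2$. Continue with both $\langle P_1,\K,j_1\rangle$ and $\langle P_2,\K,j_2\rangle$.
\end{description}
An Add move has \emph{price} $h(p\mid K)$, and all other moves have price zero. A \emph{plan} for $I$ is a finite tree of subproblems with root $I$, in which the children of each inner node result from one move and all leaves are final. Its price is the sum of the prices of its moves.

To \emph{execute} a plan for $I_0$, we traverse it depth-first. An Open move \emph{places} $p$ in a new cluster, and an Add move places $p$ in the cluster containing $K$. This is well defined by the following observation, in which the budgets play no role.

\begin{observation}\label{obs:execute}
When the execution arrives at $\langle P,\K,j\rangle$, each group is contained in one of the clusters built so far, and the points of $P$ placed so far are exactly the marked points of $P$. Consequently, the execution places every point of $S$ exactly once.
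\end{observation}

\begin{proof}
The first sentence holds at the root and is preserved by Open, Add, and Forget moves. After a Split, it holds at the first child. The subtree of that child never shrinks a cluster and places only points of $P_1$, so the sentence also holds at the second child. It follows that no point is placed twice. Every point is placed, because the leaves are final and their ranges partition $S$.
\end{proof}

\subsection{Dynamic Programming Algorithm}

The algorithm finds a cheapest plan for $I_0$ and executes it. We set $\Table(I)=0$ if $I$ is final, and otherwise
\begin{equation}\label{eq:table}
\Table(I)=\min_{\text{moves from }I}\Bigl(\text{price of the move}+\sum_{\text{results }I'\text{ of the move}}\Table(I')\Bigr),
\end{equation}
where an empty minimum is $\infty$. A Split decreases $|P|$. Every other move keeps $P$ and decreases the size of the symmetric difference $P\mathbin{\triangle}M$. Hence, the table can be filled in lexicographic order of $(|P|,|P\mathbin{\triangle}M|)$. By induction in this order, and since prices are nonnegative, $\Table(I)$ is the least price of a plan for $I$.

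The next two lemmas show that the algorithm is correct.

\begin{lemma}\label{lem:sound}
Executing a plan for $I_0$ yields a $k$-clustering whose cost is at most the price of the plan.
\end{lemma}

\begin{proof}
The result is a partition of $S$ by Observation~\ref{obs:execute}, and the budgets allow at most $k$ Open moves. An Open move creates a cluster of perimeter zero. An Add move places $p$ in a cluster $D\supseteq K$, which raises the cost by $h(p\mid D)$. By Lemma~\ref{lem:marginal}, this is at most the price $h(p\mid K)$.
\end{proof}

\begin{lemma}\label{lem:complete}
There is a plan for $I_0$ whose price equals the cost of $\Copt$.
\end{lemma}

\begin{proof}
We ignore the budgets until the end of the proof. In our plan, the groups are always the nonempty sets $M\cap C$ with $C\in\Copt$. To \emph{mark} an unmarked point $p\in C$ means to Add it to $M\cap C$ if this set is nonempty, and to use an Open move otherwise.

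\emph{The plan.}
We proceed recursively. Each call receives a good box $B$ such that the current range is $P=S\cap B$ and the currently marked set $U$ guards $B$, with $|U|\le16$. In the first call, $U=\emptyset$ and $B$ is any box containing $S$.

If $|P|=1$, we mark its point if necessary and stop at a final subproblem. Otherwise, let $s,B_1,B_2$ be as in Lemma~\ref{lem:separator}, and let $U',U_1,U_2$ be as in Lemma~\ref{lem:guard}. We do the following.
\begin{enumerate}
\item Mark the points of $U'\setminus U$. They lie in $P$, and at most $20$ points are now marked.
\item If both $B_1$ and $B_2$ contain points of $S$, Split along $s$.
\item For each $B_i$ that contains points of $S$, Forget the points of $U'\setminus U_i$, which lie outside $B_i$, and recurse on $B_i$.
\end{enumerate}
The perimeters of the boxes decrease geometrically, so each branch ends with a box containing a single point.

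\emph{Its price.}
Execute the plan, and consider the moment when a point $p\in C$ is marked in the call for a box $B$ with guarding set $U$. Let $K\supseteq U\cap C$ be the set of points of $C$ that are marked just before the move. Let $A$ be the set of all other points of $C$ placed before $p$. By Observation~\ref{obs:execute}, $A$ lies outside $B$. Every segment from $p$ to a point of $A$ therefore contains a point of
\[
H(C)\cap\partial B\ \subseteq\ H(U\cap C)\ \subseteq\ H(K).
\]
If $K=\emptyset$, this forces $A=\emptyset$. So an Open move is used only for the first point of $C$ to be placed. If $K\neq\emptyset$, then Lemma~\ref{lem:marginal} gives $h(p\mid K)=h(p\mid K\cup A)$. So each later point pays exactly the perimeter it adds to the points of $C$ placed before it. These prices telescope to $h(C)$, and the plan has the claimed price.

\emph{The budgets.}
We have just seen that the plan has $|\Copt|\le k$ Open moves. At each Split, give the first child a budget equal to the number of Open moves in its subtree, and give the rest to the second child. Then no budget becomes negative.
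\end{proof}

\subsection{Run-time Analysis}

A range is determined by its bounding rectangle, so there are $O(n^4)$ ranges. We number them and list the $O(n)$ ways to divide each of them by a line, which takes $O(n^6)$ time in total. There are $O(n^{20})$ families $\K$ and $k+1$ budgets, and thus $O(n^{24}k)$ subproblems, which we store in an array.

Each subproblem has $O(n)$ Open and Add moves, $O(1)$ Forget moves, and $O(nk)$ Split moves. A price depends on at most $20$ points, so each term in~\eqref{eq:table} takes constant time to evaluate. The table is therefore filled in $O(n^{25}k^2)$ time. By storing a minimizing move with each entry, we recover a cheapest plan for $I_0$. Lemmas~\ref{lem:sound} and~\ref{lem:complete} show that its execution is an optimal $k$-clustering, and we output the boundaries of the convex hulls of its clusters. This proves the following theorem.

\begin{theorem}[The $k$-cluster fencing problem]\label{thm:main}
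Given $n$ points in the plane and an integer $k$ with $1\le k\le n$, a family of at most $k$ closed curves that encloses all the points and has minimum total length can be computed in $O(n^{25}k^2)$ time.
\end{theorem}

\end{document}
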